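# Leray residues and Abel's theorem for singular divisors on abstract CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill and Nacinovich established a residue calculus and Abel's residue theorem on abstract CR manifolds, for poles along smooth submanifolds that are transversal to the Levi distribution and cross normally. We replace all three assumptions by one finite multiplicity condition, which allows singular, non-reduced and tangent divisors. We construct a residue current, prove Leray's formula and Abel's theorem for it, and prove a converse to Abel's theorem. All data are only $C^\infty$, and the classical limit defining residue currents can diverge. We use instead a vanishing theorem for torsion differential modules.

## 1. Introduction

Throughout, $M$ is a smooth, oriented, second countable abstract CR manifold of type $(n,k)$, and $\bar\partial=\bar\partial_M$. A *CR bundle* $W$ is a smooth complex vector bundle with a flat partial connection along $T^{0,1}M$. Local CR frames need not exist. CR sections are smooth unless they are called distributions.

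We write $\mathcal D^r(W)$ for the $W$-valued currents of degree $r$ on $M$, and $\mathcal D^{0,r}(W)$ for the distribution sections of $\Lambda^r(T^{0,1}M)^*\otimes W$. The cohomology of $(\mathcal D^{0,\bullet}(W),\bar\partial)$ is $H^r(W)$.

### 1.1 Known results

On complex manifolds ($k=0$), Leray's theory [L] was extended to singular divisors and complete intersections by Herrera–Lieberman [HL] and Coleff–Herrera [CH], using resolution of singularities. The duality theorem is due to Dickenstein–Sessa [DS] and Passare [P]. Andersson [A1, A2] described these currents through the Koszul complex. Mazzilli [M] and Lärkäng–Mazzilli [LM] constructed residue currents using Weierstrass preparation in place of resolution. For the global residue theorem and its converse, see Griffiths [G] and Griffiths–Harris [GH]. All this work concerns holomorphic data.

For smooth CR manifolds with $k>0$, the best result I know is that of Hill–Nacinovich [HN]. They consider *polar* submanifolds $S_1,\dots,S_m$, that is, closed CR submanifolds of type $(n-1,k)$ transversal to the Levi distribution, and assume normal crossings. They compute the residue of a closed form $\omega/(s_1^{q_1}\cdots s_m^{q_m})$ from finitely many derivatives of $\omega$ along $\bigcap S_j$ (Proposition 13.1). They show that on compact $M$ the residues add up to zero (Theorem 14.2 and formula (14.30)). They give no converse.

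### 1.2 The hypothesis

Fix $p\in M$. Choose smooth functions $\zeta_1,\dots,\zeta_n$ vanishing at $p$ whose differentials restrict to a basis of $(T^{1,0}M)^*$ near $p$. The dual frame $V_1,\dots,V_n$ of $T^{1,0}M$ commutes, by formal integrability. Define a ring homomorphism
$$\tau_p:C^\infty_p\to\mathbb C[[x_1,\dots,x_n]],\qquad \tau_pf=\sum_\alpha (V^\alpha f)(p)\,\frac{x^\alpha}{\alpha!}.$$
It sends $\zeta_i$ to $x_i$ and is onto by Borel's lemma. Its kernel consists of the germs whose iterated $(1,0)$-derivatives all vanish at $p$, so the kernel does not depend on the choices. This is restriction to the formal Segre variety, as in the notion of finite multiplicity in [BR].

**Definition.** A CR section $s$ of a CR bundle of rank $m\ge1$ is *Segre-regular* if, at each zero $p$, the images under $\tau_p$ of its components in a smooth frame generate an ideal of height $m$.

For $m=1$ this says that some $(V^\alpha s)(p)$ is nonzero. For $k=0$ it says that $s$ is a complete intersection. The configurations of [HN] are the case where the $m$ series have independent linear parts (§6.1). The zero set can be very irregular: $z^2-g(t)$ is Segre-regular on $\mathbb C\times\mathbb R$ for every smooth $g$.

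### 1.3 The residue theorem

Let $s_j$ be CR sections of CR line bundles $L_j$, $1\le j\le m$. Put
$$S_j=\{s_j=0\},\quad S=\bigcup S_j,\quad Z=\bigcap S_j,\quad L=\bigotimes L_j,\quad \sigma=s_1\cdots s_m .$$
A *system of cut-offs* is a tuple $\chi$ of smooth functions with $\chi_j=0$ near $S_j$. Set
$$\Theta_\chi=d\chi_m\wedge\dots\wedge d\chi_1,\qquad N(\chi)=\bigcap_j\operatorname{supp}(1-\chi_j).$$

Let $\varphi$ be a closed smooth form on $M\setminus S$. Let $\psi$ be a test form on $M$ of degree $2n+k-m-\deg\varphi$ that is closed near $Z$. Choose $\chi$ with $N(\chi)\cap\operatorname{supp}d\psi=\emptyset$, and define
$$\operatorname{Res}(\varphi,\psi)=(2\pi i)^{-m}\int_M\Theta_\chi\wedge\varphi\wedge\psi .$$

This does not depend on $\chi$. Indeed, replace $\chi_j$ by $\chi_j'$ with $\operatorname{supp}(1-\chi'_j)\subset\operatorname{supp}(1-\chi_j)$. Then $\Theta_\chi\wedge\varphi$ changes by $\pm d\big((\chi_j-\chi'_j)\bigwedge_{l\ne j}d\chi_l\wedge\varphi\big)$, and this primitive is supported in $N(\chi)$. Any two systems have a common refinement of this kind.

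Taking $\chi_j$ to be a function of $|s_j|$ shows that the integral is the usual one over a tube $\{|s_j|=\varepsilon_j\text{ for all }j\}$. If $Z_i$ is a compact, relatively open part of $Z$, we obtain $\operatorname{Res}_{Z_i}\varphi$ by taking $\psi=1$ near $Z_i$ and $\psi=0$ near $Z\setminus Z_i$. In the setting of [HN] this is $\int_{Z_i}\operatorname{Res}^m[\varphi]$, up to the orientation convention.

Since $\Theta_\chi\wedge\varphi=d(\chi_m\,d\chi_{m-1}\wedge\dots\wedge d\chi_1\wedge\varphi)$, the tube residues on a compact manifold always add up to zero. So [HN, Theorem 14.2] in its bare form is topological. The difficulty is to compute the residues from data on $Z$, as in [HN, (13.3) and (14.30)]. Our main theorem does this for singular divisors.

**Theorem A.** *Suppose $(s_1,\dots,s_m)$ is Segre-regular. There is a current $R\in\mathcal D^m(L^{-1})$ with $s_jR=0$ for all $j$, hence supported on $Z$, with the following properties. Let $\omega$ be any smooth $L$-valued form, of any degree and type, such that $\varphi=\omega/\sigma$ is closed on $M\setminus S$.*

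1. *(Leray formula.) For every system of cut-offs, $\Theta_\chi\wedge\varphi-R\wedge\omega=dB$ for a current $B$ supported in $N(\chi)$. Consequently*
$$\operatorname{Res}(\varphi,\psi)=(2\pi i)^{-m}\int_M R\wedge\omega\wedge\psi .$$
2. *(Abel's theorem.) The current $R\wedge\omega$ is exact. In particular, let $M$ be compact, let $\deg\varphi=2n+k-m$, and let $Z$ be a disjoint union of closed sets $Z_1,\dots,Z_N$. If $R_i$ is the part of $R$ on $Z_i$, then*
$$\int R_i\wedge\omega=(2\pi i)^m\operatorname{Res}_{Z_i}\varphi,\qquad \sum_i\int R_i\wedge\omega=0 .$$
3. *(Finite determination.) For each compact $C\subset M$ there is an integer $\ell$, independent of $\omega$ and $\psi$, such that $\operatorname{Res}(\varphi,\psi)=0$ whenever $\operatorname{supp}\psi\subset C$ and the $\ell$-jet of $\omega$ vanishes on $Z$.*

Poles of all finite orders are included, because $(s_1^{q_1},\dots,s_m^{q_m})$ is again Segre-regular. No embeddability, analyticity or condition on the Levi form is assumed.

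### 1.4 The converse

Let $s$ be a Segre-regular section of any CR bundle $E$ of rank $m$, and let $W$ be a CR bundle. Put
$$K_{i,r}=\mathcal D^{0,r}(\Lambda^iE^*\otimes W),\qquad \deg K_{i,r}=r-i,\qquad D=\delta+\bar\partial,$$
where $\delta$ is contraction with $s$. Sections of $E^*$ are treated as odd and written to the left of forms, so $D^2=0$. Call this complex $K$.

Let $\mathcal T\subset K_{m,\bullet}$ be the subcomplex killed by $\delta$, or equivalently by all components of $s$. Put $H_s(W)=H^0(\mathcal T)$. Thus $H_s(W)$ consists of the $\bar\partial$-closed $(0,m)$-currents killed by $s$, modulo $\bar\partial$ of currents killed by $s$.

**Theorem B.** *For each CR distribution $g\in H^0(W)$ there is a unique class $\operatorname{res}g\in H_s(W)$ whose representatives are $D$-cohomologous to $g$. In the setting of Theorem A, with $g$ smooth, it is represented by $gR^{0,m}$, where $R^{0,m}$ is the restriction of $R$ to $T^{0,1}M$. The sequence*
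$$H^0(E^*\otimes W)\xrightarrow{\ \delta\ }H^0(W)\xrightarrow{\ \operatorname{res}\ }H_s(W)\longrightarrow H^m(\det E^*\otimes W)$$
*is a complex. It is exact*

- *at $H_s(W)$, if $H^i(\Lambda^iE^*\otimes W)=0$ for $0<i<m$;*
- *at $H^0(W)$, if $H^i(\Lambda^{i+1}E^*\otimes W)=0$ for $0<i<m$.*

Exactness at $H_s(W)$ is the converse of Abel's theorem. Here is a case where the vanishing hypotheses always hold.

**Corollary C.** *Let $M$ be the boundary of a smoothly bounded pseudoconvex domain $\Omega\Subset\mathbb C^{n+1}$. Let $(f_1,\dots,f_m)$, $1\le m\le n$, be a Segre-regular tuple of CR functions, and let $T$ be a $\bar\partial$-closed $(0,m)$-current with all $f_jT=0$. Then $T$ represents the residue of a CR distribution $g$ if and only if*
$$\int_MT\wedge\psi=0\quad\text{for all smooth $\bar\partial$-closed $(n+1,n-m)$-forms }\psi.$$
*This condition is automatic for $m<n$. The distribution $g$ is unique modulo sums $\sum f_jg_j$ with $g_j$ CR distributions.*

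The results are new for $k>0$; for $k=0$ they are essentially contained in the works cited above. The current $R$ is not canonical, and for general $m$ I give no closed formula for it. I do not treat the relative theory of [HN] or their theorem on representatives with simple poles. Section 6 shows that the hypothesis is generic and cannot be omitted.

## 2. An algebraic vanishing theorem

Let $A$ be a commutative local $\mathbb C$-algebra, not necessarily Noetherian, with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. Let $X_1,\dots,X_c$ be commuting $\mathbb C$-linear derivations of $A$.

A *differential module* is an $A$-module $N$ with commuting operators $X_i$ satisfying Leibniz's rule. Let $H^r(N)$ be the cohomology of $N\otimes\Lambda^\bullet(\xi_1,\dots,\xi_c)$ with differential $\partial=\sum\xi_iX_i$. For an ideal $I$, we call $N$ *$I$-torsion* if every $a\in I$ acts locally nilpotently on it. This depends only on $\sqrt I$ and can be checked on generators of $I$.

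**Theorem 2.1.** *Suppose that the polynomials $Q$ with complex coefficients such that $Q(X_1,\dots,X_c)I\subset\mathfrak m$ form a space of finite dimension $\mu$. Then $H^r(N)=0$ for $r<c$, for every $I$-torsion differential module $N$.*

Step 1 below is the Euler operator argument familiar from Kashiwara's lemma on $D$-modules. Step 3 is modelled on Kohn's algorithm [K].

*Proof.* Call a module *good* if its cohomology vanishes in degrees $<c$. By the long exact sequence, extensions of good modules are good, and so are kernels of surjections between good modules. Call an ideal $J$ *good* if every $J$-torsion differential module is good. The unit ideal is good. A *Jacobian of $J$* is an element $\det(X_ia_j)$ with $a_1,\dots,a_c\in J$.

**Step 1.** *If $a_1,\dots,a_c$ act locally nilpotently on $N$ and $h=\det(X_ia_j)$ acts invertibly, then $N$ is good.*

The closed forms $\eta_j=\partial a_j$ are a basis of the 1-forms over $A[1/h]$. Define operators $Y_j$ on $N$ by $\partial u=\sum\eta_jY_ju$. Then $[Y_j,a_l]=\delta_{jl}$, and $\partial=\sum\eta_jY_j$ on forms written in the basis $\eta$.

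Let $\iota_j$ be the contractions dual to the $\eta_j$. Put $\kappa=\sum a_j\iota_j$ and $\theta=\sum a_jY_j$. On $r$-forms,
$$\Lambda:=\partial\kappa+\kappa\partial=\theta+r .$$

Let $N_l$ consist of the elements killed by $(a_1,\dots,a_c)^{l+1}$. Then $N_{-1}=0$ and $N=\bigcup N_l$. On $N_0$ we have $\theta=\sum(Y_ja_j-1)=-c$. If $u\in N_l$ and $|\beta|=l$, then $a^\beta u\in N_0$, so
$$a^\beta\theta u=\theta(a^\beta u)-l\,a^\beta u=-(c+l)\,a^\beta u .$$
Thus $\theta+c+l$ maps $N_l$ into $N_{l-1}$.

It follows that each $r$-form $u$ is killed by $\prod_{i=0}^l(\Lambda+c-r+i)$ for some $l$. For $r<c$ this polynomial in $\Lambda$ has nonzero constant term, so $u=\Lambda F(\Lambda)u$ for a polynomial $F$. If $u$ is closed, so is $F(\Lambda)u$, and $u=\partial\kappa F(\Lambda)u$.

**Step 2.** *If $h$ is a Jacobian of $J$ and $\sqrt{J+(h)}$ is good, then $J$ is good.*

Let $N$ be $J$-torsion. Localization gives an exact sequence of differential modules
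$$0\to N'\to N\to N[1/h]\to N''\to0 .$$
The modules $N'$ and $N''$ are $(J+(h))$-torsion, hence good. The module $N[1/h]$ is good by Step 1. Therefore $N/N'$ is good, and so is $N$.

**Step 3.** Call an ideal *reachable* if it is obtained from $\sqrt I$ by finitely many steps $J\mapsto\sqrt{J+(h)}$, with $h$ a Jacobian of $J$. By Step 2 it suffices to show that $A$ is reachable.

Any two reachable ideals lie in a third: perform the two lists of steps in succession. Hence the union $I_\infty$ of all reachable ideals is a radical ideal containing all its own Jacobians. Suppose $I_\infty\ne A$, and let $\mathfrak p\subset\mathfrak m$ be a prime minimal over $I_\infty$.

Let $a_1,\dots,a_c\in\mathfrak p$. The ring $(A/I_\infty)_{\mathfrak p}$ is reduced and has a single prime, so it is a field. Hence there is $t\notin\mathfrak p$ with all $ta_j\in I_\infty$. Then
$$t^c\det(X_ia_j)\equiv\det\big(X_i(ta_j)\big)\equiv0\pmod{\mathfrak p}.$$
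So the vectors $(X_1a,\dots,X_ca)$, $a\in\mathfrak p$, span a proper subspace of $\mathbb K^c$, where $\mathbb K=\operatorname{Frac}(A/\mathfrak p)$. Clearing denominators, we get a derivation $Y=\sum b_iX_i$ with $Y\mathfrak p\subset\mathfrak p$ and with some $b_i\notin\mathfrak p$.

For $0\le l\le\mu$, expand $Y^l=\sum_{|\alpha|\le l}b_{l,\alpha}X^\alpha$ by Leibniz's rule. The terms of order $l$ are given by the polynomial $(\sum b_ix_i)^l$, which is nonzero over $\mathbb K$. Hence the $\mu+1$ vectors $(b_{l,\alpha})_{|\alpha|\le\mu}$ are independent over $\mathbb K$. Since $Y^lI\subset\mathfrak p$, they lie in the left kernel of the matrix
$$(X^\alpha a)_{|\alpha|\le\mu,\ a\in I}$$
reduced modulo $\mathfrak p$.

Every minor that vanishes modulo $\mathfrak p$ also vanishes modulo $\mathfrak m$. So the left kernel modulo $\mathfrak m$ has dimension at least $\mu+1$. This contradicts the definition of $\mu$. ∎

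## 3. The Koszul complex of currents

**Lemma 3.1.** *Let $f_1,\dots,f_l\in C_p^\infty$ vanish at $p$, and suppose that $(\tau_pf_1,\dots,\tau_pf_l)$ has height at least $c\ge1$. Let $N$ be a $C^\infty_p$-module with a flat partial connection along $T^{0,1}M$, on which each $\bar f_j$ acts locally nilpotently. Then the $\bar\partial$-complex of $N$ is exact in degrees $<c$.*

*Proof.* After a generic linear change of the $\zeta_i$, the algebra
$$\mathbb C[[x]]/(\tau_pf_1,\dots,\tau_pf_l,x_{c+1},\dots,x_n)$$
is finite dimensional. Put $X_i=\overline{V_i}$ and $I=(\bar f_1,\dots,\bar f_l)$. Suppose $Q(X_1,\dots,X_c)I\subset\mathfrak m$. Since $\tau_p$ is onto, the functional $a\mapsto(\bar Q(V_1,\dots,V_c)a)(p)$ factors through this algebra and determines $Q$. So Theorem 2.1 applies to $X_1,\dots,X_c$.

Let $H^r_{(j)}$ denote the cohomology of $N$ formed with $X_1,\dots,X_j$. Adding one operator is a mapping cone construction, so there are exact sequences
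$$H^{r-1}_{(j)}\to H^r_{(j+1)}\to H^r_{(j)}.$$
Vanishing in degrees $<c$ therefore passes from $j=c$ to $j=n$. In the coframe $\bar\partial\bar\zeta_i$, the complex for $j=n$ is the $\bar\partial$-complex. ∎

**Proposition 3.2.** *In the notation of §1.4, $H^j(K/\mathcal T)=0$ for all $j\le0$.*

*Proof.* The terms of $K$, $\mathcal T$ and $K/\mathcal T$ are the global sections of sheaves of $C^\infty$-modules. These sheaves are fine and the complexes are bounded. So it suffices to prove exactness in degrees $\le0$ on each stalk.

Fix $p$, and let $\mathcal H_i$ be the $i$-th homology of $(K_{\bullet,0},\delta)$ at $p$. It vanishes if $s(p)\ne0$, so assume $s(p)=0$. Since $s$ is CR, $\delta$ commutes with covariant derivatives along $T^{0,1}M$. Thus $\mathcal H_i$ is a $C_p^\infty$-module with a flat partial connection.

Choose a smooth frame $e_j$ of $E^*$ and put $f_j=\delta e_j$. We claim that each $\bar f_l$ acts locally nilpotently on $\mathcal H_i$. Let $z$ be a cycle, of order at most $\rho$ near $p$. The function $\bar w_l^{\rho+2}\bar w_j/|w|^2$ on $\mathbb C^m\setminus\{0\}$ is homogeneous of degree $\rho+1$, so its extension by zero is $C^\rho$. Hence
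$$b=\sum_j\frac{\bar f_l^{\,\rho+2}\bar f_j}{|f|^2}\,e_j$$
is $C^\rho$, and $b\wedge z$ is a well-defined distribution. We have $\delta(b\wedge z)=\bar f_l^{\,\rho+2}z$, which proves the claim.

By Lemma 3.1, $H^r(\mathcal H_i,\bar\partial)=0$ for $r<m$. Dividing by $\mathcal T$ removes the $\delta$-homology at $i=m$ and leaves the rest unchanged. Taking $\delta$-homology first, we get a spectral sequence for the stalk of $K/\mathcal T$ whose second page consists of the groups $H^r(\mathcal H_i,\bar\partial)$ with $0\le i<m$. In total degree $r-i\le0$ we have $r<m$, so these groups vanish. ∎

## 4. Proof of Theorem A

Proposition 3.2 concerns $\bar\partial$, while Theorem A concerns $d$ and forms of every type. We pass from one to the other at the cost of finitely many orders of pole.

### 4.1 A de Rham version of the complex

Choose connections $\nabla$ on the $L_j$ extending their CR structures. For $J\subset\{1,\dots,m\}$ put $L_J=\bigotimes_{j\in J}L_j$ and $s_J=\prod_{j\in J}s_j$. Let $e_1,\dots,e_m$ be odd symbols of degree $-1$, with ordered products $e_J$, and put $e=e_1\cdots e_m$. For $q\ge1$ set
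$$P_q=\bigoplus_Je_J\,\mathcal D^\bullet(L_J^{-q}),$$
graded by total degree. Let $\delta:P_q\to P_q$ be the contraction $e_j\mapsto s_j^q$. Define maps $P_{q+1}\to P_q$ by
$$\pi(e_Ju)=e_Js_Ju,\qquad \mathbf d(e_Ju)=(-1)^{|J|}e_J\big(s_J\nabla u+(q+1)\nabla s_J\wedge u\big),\qquad \mathbf D=\pi\delta+\mathbf d .$$

Where all $s_j\neq0$, the substitution $e_Ju\mapsto e_Js_J^qu$ on $P_q$ turns $\pi$ into the identity, $\mathbf d$ into $d$, and $\delta$ into the contraction $\delta_0:e_j\mapsto1$. So on that set
$$\pi\delta=\delta\pi,\qquad\pi\mathbf d=\mathbf d\pi,\qquad\delta\mathbf d+\mathbf d\delta=0,\qquad\mathbf D^2=0. \tag{1}$$
This computation is valid for arbitrary smooth sections $s_j$. In local frames, (1) is a list of identities between differential operators whose coefficients are polynomials in the jets of the $s_j$. They hold whenever all $s_j\ne0$, so they hold identically. Thus (1) holds on all of $M$, also on currents.

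Let $\mathcal T_q=\{eu\in P_q:\delta(eu)=0\}$. By (1), $\pi$ and $\mathbf D$ map $\mathcal T_{q+1}$ into $\mathcal T_q$. The element $1\in P_q^0$ satisfies $\pi1=1$ and $\mathbf D1=0$.

**Lemma 4.1.** *For every $q\ge1$ we have $1\in\mathbf DP_{q+1}^{-1}+\mathcal T_q^0$.*

*Proof.* Let $T'$ be the annihilator of $T^{0,1}M$, a bundle of rank $n+k$. Let $F^a$ be the filtration of forms and currents by the powers of the ideal generated by $T'$. Then $F^{n+k+1}=0$. Moreover $F^a/F^{a+1}$, with the differential induced by $d$, is the $\bar\partial$-complex of the CR bundle $\Lambda^aT'$, shifted by $a$.

Consequently $F^aP_q/F^{a+1}P_q$ is the space $K$ attached to the Segre-regular section $(s_1^q,\dots,s_m^q)$ and to $W=\Lambda^aT'$. Degree $j$ in $P_q$ corresponds to degree $j-a$ in $K$. Write $[x]$ for the class of $x\in F^aP_q$. Since the $s_j$ are CR, we have $\nabla s_j\in F^1$. Therefore
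$$[\mathbf Dx]=D[\pi x]=\pi D[x]. \tag{2}$$

We prove by induction on $a$ that
$$1\in\mathbf DP^{-1}_{q+1}+\mathcal T_q^0+F^aP_q^0\quad\text{for all }q\geq1 .$$
The case $a=0$ is trivial, and the case $a=n+k+1$ is the lemma.

Assume the statement for $a$, and use it at level $q+2$:
$$1=\mathbf DU+t+x,\qquad t\in\mathcal T^0_{q+2},\quad x\in F^aP^0_{q+2}.$$
Then $\mathbf Dx=-\mathbf Dt\in\mathcal T_{q+1}$. By (2), $[\pi x]$ is a cocycle of degree $-a\le0$ in $K/\mathcal T$. Proposition 3.2 gives $[\pi x]=Dy_0+t_0$ with $t_0\in\mathcal T$.

Lift $y_0$ and $t_0$ by a smooth splitting of the bundle map $F^a\to F^a/F^{a+1}$ on forms. Such a splitting commutes with $\delta$. We obtain $y\in F^aP^{-1}_{q+1}$ and $t'\in\mathcal T^0_{q+1}\cap F^aP_{q+1}$. By (2),
$$x':=\pi^2x-\mathbf Dy-\pi t'\in F^{a+1}P_q^0 .$$
Applying $\pi^2$ to the decomposition of $1$ gives
$$1=\mathbf D(\pi^2U+y)+(\pi^2t+\pi t')+x'.$$
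This completes the induction. ∎

Taking $q=1$, we fix $U\in P_2^{-1}$ and $R\in\mathcal D^m(L^{-1})$ with
$$\mathbf DU=1-eR,\qquad s_jR=0\quad(1\le j\le m). \tag{3}$$
This defines the current $R$.

### 4.2 The residue formula

The following use of cut-offs adapts an argument of Andersson [A2]. Given $\chi$, define operators on each $P_q$ by
$$G_ju=(1-\chi_j)u+e_j\,s_j^{-q}\,d\chi_j\wedge u .$$
Their coefficients are smooth, and $G_j$ is the identity near $S_j$.

Under the substitution of §4.1, $G_j$ becomes multiplication by the even element $1-\chi_j+e_j\,d\chi_j$, which is killed by $\delta_0+d$. So $G_j$ commutes with $\mathbf D$ where all $s_l\ne0$. By the polynomial argument used for (1), it commutes with $\mathbf D$ off $S_j$, and hence everywhere.

Put $G=G_1\cdots G_m$. Then $GU$ is supported in $N(\chi)$. Since $R$ is supported on $Z$, we have $G(eR)=eR$. The coefficient of $e$ in $G1\in P_1$ is $\Theta_\chi/\sigma$.

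Let $Y\in\mathcal D^{m-1}(L^{-2})$ be the coefficient of $e$ in $GU$. Apply $G$ to (3) and compare coefficients of $e$:
$$(-1)^m\big(\sigma\nabla Y+2\nabla\sigma\wedge Y\big)=\Theta_\chi/\sigma-R. \tag{4}$$

Closedness of $\varphi$ gives $\sigma\nabla\omega=\nabla\sigma\wedge\omega$ on the closure of $M\setminus S$. Both sides vanish on the interior of $S$, so this holds on $M$. Hence
$$d(\sigma Y\wedge\omega)=(\nabla\sigma\wedge Y+\sigma\nabla Y)\wedge\omega+(-1)^{m-1}Y\wedge\sigma\nabla\omega=(\sigma\nabla Y+2\nabla\sigma\wedge Y)\wedge\omega .$$
Wedging (4) with $\omega$ now gives
$$\Theta_\chi\wedge\varphi-R\wedge\omega=dB,\qquad B=(-1)^m\sigma Y\wedge\omega,\qquad\operatorname{supp}B\subset N(\chi).$$
If $N(\chi)$ misses $\operatorname{supp}d\psi$, then $\int dB\wedge\psi=0$. This proves part 1.

The choice $\chi_j\equiv0$ shows that $R\wedge\omega$ is exact. On compact $M$, pairing with the function $1$ gives $\sum_i\int R_i\wedge\omega=0$. Part 1 identifies the individual terms. This proves part 2.

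For part 3, let $\ell$ be the order of $R$ near $C$. A compactly supported distribution of order at most $\ell$ annihilates every function whose $\ell$-jet vanishes on its support [H, Theorem 2.3.3]. Apply this to the coefficients of $R\wedge\psi$ and use part 1. ∎

## 5. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* By Proposition 3.2 in degrees $-1$ and $0$, the inclusion induces an isomorphism $H^0(\mathcal T)\to H^0(K)$. A CR distribution $g\in K_{0,0}$ is a $D$-cocycle, so $\operatorname{res}g$ exists and is unique. Reducing (3) modulo $F^1$ gives $D[\pi U]=1-eR^{0,m}$. Multiplying by a smooth CR section $g$ shows that $gR^{0,m}$ represents $\operatorname{res}g$.

If $g=\delta h$ with $\bar\partial h=0$, then $g=Dh$, so $\operatorname{res}g=0$. If $g-T=Du$ with $T\in\mathcal T^0$, write $u=\sum_{i=1}^m u_i$ with $u_i\in K_{i,i-1}$. Then $T=-\bar\partial u_m$. So the sequence is a complex.

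*Exactness at $H_s(W)$.* Suppose a $D$-cocycle $T_i\in K_{i,i}$, $i\geq 1$, equals $\bar\partial v$. Then $T_i$ is $D$-cohomologous to $T_{i-1}=-\delta v\in K_{i-1,i-1}$. This is again a $D$-cocycle, and in particular it is $\bar\partial$-closed. Start from a $\bar\partial$-exact $T_m\in\mathcal T^0$. The vanishing hypothesis lets us continue down to a CR distribution $T_0$, whose residue is the class of $T_m$.

*Exactness at $H^0(W)$.* If $\operatorname{res}g=0$, then $g=D(u_1+\dots+u_i)$ with $u_l\in K_{l,l-1}$ and $i\le m$. The last term satisfies $\bar\partial u_i=0$. If $i\ge2$, the hypothesis gives $u_i=\bar\partial v$, and subtracting $Dv$ from $u_1+\dots+u_i$ lowers $i$. We arrive at $g=\delta u_1$ with $\bar\partial u_1=0$. ∎

*Proof of Corollary C.* We use smooth global solvability on boundaries of bounded pseudoconvex domains [CS, Chapter 9]:

- for $0<r<n$, a smooth $(n+1,r)$-form on $M$ is $\bar\partial$ of a smooth form if and only if it is $\bar\partial$-closed;
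- a smooth $(n+1,n)$-form is $\bar\partial$ of a smooth form if and only if it annihilates all smooth CR functions.

So the smooth $(n+1,\bullet)$-complex has closed ranges. Its dual is $\mathcal D^{0,n-\bullet}$. By the closed range theorem for Fréchet spaces, a $(0,i)$-current with $i\ge1$ is exact if and only if it annihilates the closed smooth $(n+1,n-i)$-forms. For $0<i<n$ those forms are exact, so every closed $(0,i)$-current is exact. Now apply Theorem B with $E$ and $W$ trivial. ∎

## 6. The scope of the hypothesis

### 6.1 The setting of Hill and Nacinovich is included

**Proposition 6.1.** *Every polar submanifold $S$ is the zero set of a CR section of a CR line bundle whose $(1,0)$-derivative vanishes nowhere on $S$.*

*Proof.* By [HN, Lemma 3.1], $S$ has smooth local defining functions $t$ with $dt\ne0$ and $\bar\partial t=t\gamma$, where $\gamma$ is smooth. By transversality, $dt$ is nonzero on $T^{1,0}M$ along $S$. So $t$ and $\bar t$ generate the ideal of $S$, and locally there is a $(0,1)$-field $X$ with $X\bar t=1$.

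Let $t'$ be another such function. We claim that $t'\in(t,\bar t^{\,r})$ for all $r\geq1$. This is clear for $r=1$. Suppose $t'=at+b\bar t^{\,r}$. Applying $X$, and using $Xt\in(t)$ and $Xt'\in(t')$, gives $b\bar t^{\,r-1}\in(t,\bar t^{\,r})$. Applying $X^{r-1}$ and restricting to $S$ gives $b|_S=0$. Hence $t'\in(t,\bar t^{\,r+1})$.

It follows that $t'/t=a+b\bar t^{\,r}/t$ is $C^{r-2}$ for every $r\ge 2$, hence smooth. By symmetry it vanishes nowhere. These quotients, together with the defining function $1$ on $M\setminus S$, define a line bundle with a section vanishing exactly on $S$.

The local operators $\bar\partial-\gamma$ annihilate this section. They therefore agree and are flat on the dense set $M\setminus S$, and so everywhere. ∎

For polar submanifolds with normal crossings, the $(1,0)$-derivatives of these sections are independent along $Z$. The tuple is therefore Segre-regular.

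In [HN, §13] the defining functions $s_j$ are only required to be CR along $S_j$. This is covered too. Together with a retraction onto $Z$, they identify a neighbourhood of $Z$ with an open subset of $\mathbb C^m\times Z$. Theorem A, applied there to the product CR structure, computes the residues.

### 6.2 Genericity

**Proposition 6.2.** *There is $q_0=q_0(n,k)$ with the following property. If $M\subset\mathbb{CP}^N$ is a smooth CR submanifold of type $(n,k)$, $1\le m\le n$ and $q\ge q_0$, then almost every $m$-tuple of homogeneous polynomials of degree $q$ is Segre-regular on $M$.*

*Proof.* We use Tougeron's infinite codimension argument [T]. Let $\mathcal O=\mathbb C[[x_1,\dots,x_m]]$, with maximal ideal $\mathfrak n$. Among $q$-jets of $m$-tuples $f$, let $\Sigma_q$ be the algebraic set on which $\dim\mathcal O/((f)+\mathfrak n^{q+1})>q$.

If the jet of $f$ is outside $\Sigma_q$, Nakayama's lemma gives $\dim\mathcal O/(f)\le q$. Hence $\Sigma_{q'}$ projects into $\Sigma_q$ for $q'\ge q$. Every $q$-jet, viewed as a tuple of polynomials $f_j$, has an extension of finite colength, namely $(f_j+x_j^{q+1})_j$. So for large $q'$, the set $\Sigma_{q'}$ does not contain the full preimage of any irreducible component of $\Sigma_q$. Thus $\operatorname{codim}\Sigma_q\to\infty$. Choose $q_0$ so that the real codimension exceeds $2n+k$ for all $q\ge q_0$ and $m\le n$.

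Locally on $M$, take $\zeta_i=z_i-z_i(p)$ for $n$ suitable affine coordinates $z_i$. Send a pair $(p,s)$ to the $q$-jet of $\tau_ps$ restricted to $x_{m+1}=\dots=x_n=0$. This map is smooth, and for fixed $p$ it is linear and onto, so it is a submersion.

The preimage of $\Sigma_q$ is therefore a finite union of submanifolds of codimension greater than $\dim M$. Its projection to the space of tuples has measure zero. Countably many such neighbourhoods cover $M$, and every tuple outside the resulting null set is Segre-regular. ∎

By contrast, the transversality required in [HN] can be topologically impossible. Give $M=\mathbb{CP}^1\times S^2$ the product structure of type $(1,2)$. Let $L=\mathcal O(2)\boxtimes H$, where $H\to S^2$ has degree one. CR sections of $L$ are binary quadratic forms whose coefficients are smooth sections of $H$.

Generically the three coefficients have no common zero, and then the section is Segre-regular. But the discriminant is a section of $H^2$ and must vanish somewhere. So every CR section of $L$ has a zero at which its $(1,0)$-derivative vanishes.

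### 6.3 The classical limit can diverge

On $\mathbb C\times\mathbb R$ take the Segre-regular function $s=z^3-g(t)$, with $g(t)=e^{-1/t^2}$. Let
$$\beta=\bar z\,\eta(z)\kappa(t)\,dz\wedge dt,$$
where $\eta$ and $\kappa$ are test functions, $\eta=1$ for $|z|\le2$, $\kappa\ge0$ and $\kappa(0)>0$. For small $\varepsilon$, the substitution $w=z^3$ gives
$$\int_{|s|=\varepsilon}\frac\beta s=\pm2\pi i\int\kappa(t)\,A(\varepsilon,g(t))\,dt,$$
where $A(\varepsilon,a)$ is the mean of $|w|^{2/3}/w$ over the circle $|w-a|=\varepsilon$.

For $a>0$, $A(\varepsilon,a)$ is $3/2$ times the $a$-derivative of the mean of $|w|^{2/3}$ over this circle. That mean is a radial subharmonic function of the centre, so $A\ge0$. Also $A(\varepsilon,a)\to a^{-1/3}$ as $\varepsilon\to0$. By Fatou's lemma,
$$\liminf_{\varepsilon\to0}\Big|\int_{|s|=\varepsilon}\frac\beta s\Big|\ \ge\ 2\pi\int\kappa(t)\,e^{1/(3t^2)}\,dt=\infty .$$
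So the limit used in [HL] and [CH] does not define a current here, although Theorem A applies.

### 6.4 Finite order of vanishing is not enough

On $M=\mathbb{CP}^1\times\mathbb R^2_{u,v}$ take $s=u^2+g(v)^2$, with $g(v)=ve^{-1/v^2}$. This CR function vanishes to order two on the compact submanifold $Z=\mathbb{CP}^1\times\{0\}$ of real codimension two. It is not Segre-regular.

Let $\nu$ be an area form on $\mathbb{CP}^1$ and put $\omega=(u\,dg-g\,du)\wedge\nu$. Then $\omega/s=d\arg(u+ig)\wedge\nu$ is closed and has nonzero residue along $Z$. But $\omega$ vanishes to infinite order on $Z$, so no current supported on $Z$ computes this residue. Thus Theorem A fails if finite order along the Levi distribution is replaced by finite order on $M$.
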